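# Counting the quasinormal modes of a regular black hole in non-linear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine, with proofs, all quasinormal frequencies of large modulus for a scalar field on the regular black hole with exponential mass function. The field mass, the multipole and the non-zero charge are arbitrary. The overtones approach $-in\kappa$, where $\kappa$ is the surface gravity, with an explicit correction of order $1/\ln^2 n$. For most charges, most of them lie behind the branch cut and are not quasinormal modes. Which ones survive depends on the arithmetic nature of $4M\kappa$. For almost every charge the number of modes below frequency $R$ grows like $3R/(\kappa\ln R)$. For a dense set of charges, each multipole of the massless field has only finitely many modes.

## 1 Introduction

A perturbed black hole (BH) rings at complex frequencies, its quasinormal modes (QNMs). It is natural to ask whether they detect the removal of the central singularity. Non-linear electrodynamics provides many regular BHs on which to test this, and one of the simplest has an exponential mass function [1–3].

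Panotopoulos and Rincón [4] computed the QNMs of a massive scalar field on this BH. They used the sixth-order WKB approximation for multipoles $l\le3$ and overtones $n\le2$, and gave an eikonal formula. Their frequencies are close to those of Reissner–Nordström (RN). Further low-lying modes were computed in [5,6].

The WKB approximation does not reach high overtones. For Schwarzschild and RN these follow from the monodromy method [7,8], which matches solutions to Bessel functions near a power-law singularity. The method has been applied to regular BHs in [9–11]. The closest work is that of Lan and Wang [10]. They note that the present metric has an essential singularity and infinitely many complex horizons, and they discuss it in their Sec. 5.1. I do not use that discussion and have not compared formulas with it. I know of no earlier result for this BH with a controlled error, and of no counting law.

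The present article goes beyond these works in three respects:

i) it gives all QNMs outside a bounded set, for every multipole, field mass and non-zero charge;

ii) its error bounds are sharp enough to decide on which side of the branch cut the roots lie;

iii) it counts the modes, and shows that a multipole need not have infinitely many.

The use of the horizon monodromy comes from [7,8], and the splitting into two counter-propagating waves from Bremmer [12]. Roots behind the cut are known for Schwarzschild [13].

Section 2 sets up the problem, Section 3 states and proves the results, and Section 4 concludes. Units are geometric.

## 2 Formalism

### 2.1 The regular black hole

The metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with

$$f=1-\frac{2M}{r}e^{-a/r},\qquad a=\frac{q^2}{2M}.$$

Put $u=a/r$, $c=4M^2/q^2$ and $w=cue^{-u}$, so that $f=1-w$. The BH is extremal for $c=e$. For $c>e$ there are two horizons, at $u_+<1<u_-$. The surface gravity of the outer one is $\kappa=u_+(1-u_+)/(2a)$.

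The key parameter is

$$\chi=4M\kappa=(1-u_+)e^{u_+}.$$

Since $q^2=4M^2u_+e^{-u_+}$, the map $q\mapsto\chi$ is a decreasing diffeomorphism from $(0,2M/\sqrt e)$ onto $(0,1)$.

### 2.2 Perturbations by a massive scalar field

Write a field of mass $\mu\ge0$ as $e^{-i\omega t}\Phi(r)Y_l^m$. Let $dx=dr/f$ and $s=i\omega$. The radial equation is

$$(r^2\Phi_x)_x=r^2(s^2+U)\Phi,\qquad U=f\Big(\mu^2+\frac{l(l+1)}{r^2}\Big).\tag{1}$$

For $\psi=r\Phi$ this is the Schrödinger equation of [4], with potential $V=U+ff'/r$.

The *ingoing* and *outgoing* solutions are those that decay at the horizon and at infinity when $\operatorname{Im}\omega>0$. They are continued analytically through $\omega>\mu$ into the lower half-plane. Explicitly:

- The ingoing solution is the Frobenius solution that behaves as $e^{-sx}$ at the horizon.
- The outgoing solution decays along each ray $\arg r=\vartheta\in[0,\pi]$ with $0<\vartheta+\arg\sqrt{\omega^2-\mu^2}<\pi$. It is continued to real $r$ through the upper half-plane.

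A *QNM* is a frequency with $\operatorname{Re}\omega>0$ at which the two solutions are proportional. Each has a mirror image $-\bar\omega$, which I do not count. The negative imaginary axis is a branch cut, and roots found by continuing across it lie on another sheet. Since $V\ge0$ outside the horizon, there are no QNMs with $\operatorname{Im}\omega>0$.

## 3 QNMs of the regular BH at high damping

### 3.1 Results

Fix $q\ne0$, $l$ and $\mu$. All constants may depend on them. With $\gamma_E$ denoting Euler's constant, define $\Lambda(y)>0$ by

$$\Lambda^3e^{\Lambda}=e^{3+\gamma_E}\,\frac{q^4\,y}{4M^3}.\tag{2}$$

Set $\Lambda_n=\Lambda(n\kappa)$, so that $\Lambda_n\sim\ln n$.

**Theorem 1.** *For a non-extremal BH there is a sequence*

$$\omega_n=-in\kappa-\frac{4\pi\kappa}{\Lambda_n^2}\Big[\cos\Big(\pi\chi n+\frac{2\pi}{\Lambda_n}\Big)+e_n\Big]\Big[e^{i(\pi\chi n-\pi/\Lambda_n)}+e_n'\Big],\tag{3}$$

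*with $e_n$ real and $e_n,e_n'=O(\Lambda_n^{-2})$, that has the following property. Outside a bounded set, the QNMs are exactly those $\omega_n$ with $\operatorname{Re}\omega_n>0$, and they are simple. The extremal BH has no QNMs outside a bounded set.*

Let $\mathcal N(R)$ be the number of QNMs with $R_0<|\omega|\le R$, where $R_0$ is large and fixed.

**Theorem 2.** *Let the BH be non-extremal.*

*(a) If $\chi=p/m$ in lowest terms with $m$ odd, there are no QNMs with $|\omega|>R_0$. If also $\mu=0$, the multipole has only finitely many QNMs.*

*(b) If $\chi=p/m$ in lowest terms with $m$ even, the large QNMs are the $\omega_n$ with $n\equiv m/2\pmod m$. They satisfy $\operatorname{Re}\omega_n\sim8\pi^3\kappa/\ln^4n$.*

*(c) If $\chi$ is irrational, then $\mathcal N(R)\to\infty$ and $\mathcal N(R)=o(R)$. If moreover $\chi$ is not a Liouville number, which holds for almost every charge, then*

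$$\mathcal N(R)\sim\frac{3R}{\kappa\ln R}.$$

I assume $c>e$ until the end of Sec. 3.4.

### 3.2 The complex tortoise coordinate

Let $T=\pi/\kappa$ and $\tau=2\pi M$, so that $2\tau=\chi T<T$. Let $\mathcal D$ be the $x$-plane cut along the half-lines $\pm i\tau+ijT+[0,\infty)$, $j\in\mathbb Z$. Put $z=x-i\tau$.

The first lemma shows that the complex horizons can be avoided altogether.

**Lemma 1.** *For a suitable real integration constant in $x$, the following hold.*

*(a) The function $u(x)$ is holomorphic on $\mathcal D$, with $u(x+iT)=u(x)$ and $u(\bar x)=\overline{u(x)}$. It tends to $u_+$ as $\operatorname{Re}x\to-\infty$. As $\operatorname{Re}x\to+\infty$, it tends to $0$ in the strip $|\operatorname{Im}x|<\tau$ and to $u_-$ in the strip $\tau<\operatorname{Im}x<T-\tau$.*

*(b) From the first strip, $u$ continues upward across the cut to a half-plane $\mathcal H=\{\operatorname{Im}z>0\}$ on a second sheet. There $\operatorname{Im}r>0$, and $r\sim x$ at infinity.*

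*(c) On $\mathcal D$ and $\mathcal H$, $u$ is bounded except near the ends of the cuts. Near $z=0$, take $\arg(-z)\in(-\pi,0)$ on $\mathcal H$ and $\arg(-z)\in(-3\pi,-\pi)$ on $\mathcal D$. As $z\to0$, one has $\operatorname{Re}u\to-\infty$, $\operatorname{Im}u-\arg(-z)\to0$, and*

$$z=\frac{a\,e^u}{c\,u^3}\Big(1+\frac3u+O(u^{-2})\Big).\tag{4}$$

*Proof.* The function $u(x)$ solves

$$a\,u_x=X(u),\qquad X(u)=cu^3e^{-u}-u^2.$$

An *orbit* is a solution along which $x$ increases by real amounts. The real zeros of $X$ are the double zero $0$, the source $u_+$ and the sink $u_-$.

*Step 1: a trapping region.* Write $u=\xi-i\eta=\varrho e^{-i\phi}$ with $0\le\phi\le\pi$. Let

$$\mathcal K=\{g\le\pi/2\},\qquad g=\eta-3\phi.$$

This region is star-shaped about $0$, and $0\le\eta\le7\pi/2$ on it. On the curved boundary $u^3e^{-u}$ is positive imaginary, which gives

$$a\,g_x=-c\varrho e^{-\xi}(\varrho^2-3\xi)+\eta(3-2\xi).$$

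There $\eta>3/2$, so $\varrho^2-3\xi=(\xi-\tfrac32)^2+\eta^2-\tfrac94>0$. Hence $g_x<0$ if $\xi\ge3/2$.

Now suppose $b=3/2-\xi>0$. Then $\phi>\pi/4$, so $\eta>5\pi/4$ and $\varrho^2-3\xi>b^2+9\ge6b$. Also $ce^{-\xi}>1/2$. Thus $a g_x<-3b\varrho+2b\eta<0$.

The real axis is invariant, so orbits cannot leave $\mathcal K$. They cannot escape to the right either, because $\operatorname{Re}X<0$ in $\mathcal K$ for large $\xi$.

A non-real zero of $X$ with $0<\phi<\pi$ would satisfy $\xi=\ln(c\varrho)$ and $\eta=\phi+2\pi j$ with $j\ge0$.

- If $j=0$, then $\varrho=\phi/\sin\phi>1$ and $\xi=\phi\cot\phi<1$. This contradicts $c\ge e$.
- If $j\ge1$, then $\xi>0$, so $g\ge2\pi-2\phi>\pi$. The zero lies outside $\mathcal K$.

Therefore $x=\int a\,du/X$ is single-valued on $\mathcal K\setminus\{0,u_\pm\}$. Take it real on $(0,u_+)$. Its singular parts are $a/u-2M\ln u$ at $0$ and $(2\kappa)^{-1}\ln(u_+-u)$ at $u_+$. So $\operatorname{Im}x=\tau$ on the negative axis and $\operatorname{Im}x=T/2$ on $(u_+,u_-)$.

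*Step 2: the left end.* The integral converges as $\xi\to-\infty$. Fix the constant so that $x\to i\tau$. Integration by parts gives (4), uniformly for bounded $\operatorname{Im}u$.

It follows that $d\ln(-z)/du=1+O(1/u)$. So $u\mapsto\ln(-z)$ is univalent on far-left half-strips, and $\arg(-z)=\operatorname{Im}u+o(1)$. This defines a local inverse $u(z)$ for small $|z|$ and $|\arg(-z)|\le5\pi$.

An orbit in $\mathcal K$ that is unbounded in the future must therefore have $z$ increasing to $0$ through negative values, with $\arg(-z)=0$ or $-2\pi$. The first such orbit is the negative real axis. Call the second $\Gamma$.

Every other orbit is bounded in the future and has $\operatorname{Re}x\to+\infty$. Now $x$ is bounded on compact sets avoiding the zeros of $X$, and $\operatorname{Re}x\to-\infty$ at $u_+$. So such an orbit tends to $0$ or to $u_-$.

Both outcomes persist under small changes of the initial point. For $u_-$ this holds because it is a sink. For $0$ it holds because $r_x=1+O(1/r)$, so the orbit enters an invariant half-plane of large $\operatorname{Re}r$.

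*Step 3: the strips.* Near $u_+$, $e^{2\kappa x}$ is a local coordinate. Each line $\operatorname{Im}x=y\in[0,T/2]$ thus defines an orbit $O_y$ in $\mathcal K$ that issues from $u_+$. The orbit $O_0$ tends to $0$, and $O_{T/2}$ tends to $u_-$.

Since $[0,T/2]$ is connected, some $O_y$ has neither limit. By Step 2 it is $\Gamma$, and $y=\tau$. The remaining orbits exist for all $\operatorname{Re}x$. By connectedness again, they tend to $0$ for $y<\tau$ and to $u_-$ for $y>\tau$.

Reflection in the lines $y=0$ and $y=T/2$ now proves (a). Along $\Gamma$, this continuation agrees with the local inverse at $\arg(-z)=-2\pi$.

The two edges of the cut are the orbits with $\arg(-z)=-\pi$ and $-3\pi$. By Step 2 they are bounded in the future and have the same limits as their neighbours. Compactness then gives (c) on $\mathcal D$.

*Step 4: the half-plane.* The lower edge of the cut runs in $\mathcal K$ from the left end to $u=0$. Together with the negative axis it bounds a domain $\mathcal K_1\subset\mathcal K$.

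The harmonic function $\operatorname{Im}z$ vanishes on $\partial\mathcal K_1$ except at $u=0$. Near that point it is bounded below, because $\operatorname{Im}(1/u)\ge0$. By the minimum principle it is positive in $\mathcal K_1$.

The map $z:\mathcal K_1\to\mathcal H$ is proper and locally univalent. It is therefore a covering of a half-plane, hence a conformal bijection. This proves (b) and the rest of (c). ∎

### 3.3 Reflection coefficients

Define $Y=(A,B)$ by $r\Phi=A+B$ and $r\Phi_x=s(A-B)$. Equation (1) becomes

$$Y_x=\begin{pmatrix}s+v&\epsilon+v\\ \epsilon-v&-s-v\end{pmatrix}Y,\qquad \epsilon=\frac{r_x}{r},\quad v=\frac U{2s}.$$

The matrix is traceless, so determinants of pairs of solutions are constant. For $Y=A(1,\rho)$,

$$\rho_x=-2s\rho+\epsilon(1-\rho^2)-v(1+\rho)^2,\qquad A_x/A=s+v+(\epsilon+v)\rho.\tag{5}$$

The system is invariant under $A\leftrightarrow B$, $s\to-s$.

**Lemma 2.** *Consider a path that comes in from infinity along a ray with $\operatorname{Re}(s\,dx)\ge|s\,dx|/4$, possibly followed by an arc of length $O(1/|s|)$. Suppose that $b_1=\sup|\epsilon/s|$ and $b_2=\sup|U/s^2|$ are small on it. Then the solution that decays at the far end is unique up to a factor. It has the form $A(1,\rho)$, with $\rho=O(b_1+b_2)$ and*

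$$\rho(x)=\int^x e^{-2s(x-x')}\epsilon(x')\,dx'+O(b_1^3+b_2).$$

*Proof.* The kernel has $L^1$ norm $O(1/|s|)$. Hence the map

$$\rho\mapsto\int^xe^{-2s(x-x')}\big[\epsilon(1-\rho^2)-v(1+\rho)^2\big]dx'$$

is a contraction of the unit ball in the supremum norm. Its fixed point solves the first equation in (5) and obeys both estimates. The second equation shows that $A$ decays. Two decaying solutions have zero determinant, which gives uniqueness. ∎

Both $\epsilon=u(1-w)/a$ and $U$ are entire functions of $u$, so they are bounded away from the ends of the cuts. Near $z=0$, equation (4) gives $zu_x=1+3/u+O(u^{-2})$. Since $\epsilon=-u_x/u$ and $fu^2=-au_x$,

$$z\epsilon=\frac{1+O(u^{-2})}{3-u},\qquad U=O(1/z).\tag{6}$$

Let $d$ be the distance to the nearest end of a cut. Set $m(d)=1/(d|\ln d|)$ for $d\le1/e$ and $m(d)=e$ otherwise. This function is non-increasing, and

$$|\epsilon|\le Cm(d),\qquad |U|\le C(1+1/d).$$

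From now on $\Lambda=\Lambda(|s|)$. On paths with $d\ge1/|s|$ we have $b_1=O(1/\Lambda)$ and $b_2=O(1/|s|)$.

For large $s$ with $|\arg s|\le\pi/3$, Lemma 2 and its image under $s\to-s$ give four solutions.

| Solution | Incoming ray | Decays towards |
|---|---|---|
| $Y_0=A_0(1,\rho_0)$ | $\operatorname{Im}z=1/\lvert s\rvert$ in $\mathcal H$, from the left | $r=-\infty$ |
| $Y_1=B_1(\rho_1,1)$ | $\operatorname{Im}z=-1/\lvert s\rvert$ in $\mathcal D$, from the right | $r=+\infty$ |
| $Y_2=A_2(1,\rho_2)$ | $\operatorname{Im}z=-1/\lvert s\rvert$ in $\mathcal D$, from the left | outer horizon |
| $Y_3=B_3(\rho_3,1)$ | $\operatorname{Im}z=1/\lvert s\rvert$ in $\mathcal D$, from the right | inner horizon |

Each ray ends on the arc $|z|=1/|s|$, $-5\pi/2\le\arg(-z)\le-\pi/2$, and is continued along it. Each $Y_j$ is the recessive solution at a singular point of (1). It therefore does not depend on the height of its ray within the same strip or half-plane. By Sec. 2.2, $Y_0$ is the outgoing solution.

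Normalize the solutions by

$$A_2(0)=1,\qquad \det(Y_2,Y_1)=\det(Y_2,Y_3)=\det(Y_0,Y_1)=1.$$

This is possible because all $\rho_j=O(1/\Lambda)$ on the arc. The solutions are then holomorphic in $s$.

**Lemma 3.** *One has $Y_0=Y_2+\alpha Y_1$ and $Y_3=Y_1+\delta Y_2$, where*

$$\alpha=-e^{2is\tau}\sigma_1,\qquad\delta=e^{-2is\tau}\sigma_2,\qquad \sigma_j=\frac{2\pi i}{\Lambda}\Big[1-\frac{i(j\pi+\arg s)}{\Lambda}+O(\Lambda^{-2})\Big].\tag{7}$$

*Proof.* The normalization gives the two relations, with $\alpha=\det(Y_2,Y_0)$ and $\delta=\det(Y_3,Y_1)$.

*Amplitudes.* Take a point on the vertical segment from $x=0$ to the arc, and apply Lemma 2 to the horizontal ray that reaches it from the left. This gives $|\rho_2|\le Cm(d)/|s|$. Along the segment, therefore,

$$\int|\epsilon\rho_2||dx|\le\frac C{|s|}\int_{1/|s|}^{\tau}m(y)^2\,dy=O(\Lambda^{-2}),\qquad\int|v||dx|=O\Big(\frac{\ln|s|}{|s|}\Big).$$

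The arc contributes $O(\Lambda^{-2})$ as well. By (5), $A_2=e^{sx}(1+O(\Lambda^{-2}))$ on the arc. The determinant normalizations then give the same estimate for $A_0$, and $B_1,B_3=e^{-sx}(1+O(\Lambda^{-2}))$.

*Contour integrals.* On the arc,

$$\alpha=-A_0A_2(\rho_2-\rho_0),\qquad\delta=B_1B_3(\rho_3-\rho_1).$$

Lemma 2 now yields

$$\sigma_1=\int_{C_1}e^{2sz}\epsilon\,dz+O(\Lambda^{-3}),\qquad\sigma_2=\int_{C_2}e^{-2sz}\epsilon\,dz+O(\Lambda^{-3}).$$

The contour $C_1$ comes in along the path of $Y_2$ and leaves along that of $Y_0$. The contour $C_2$ comes in along the path of $Y_3$ and leaves along that of $Y_1$. Both run counterclockwise about $z=0$. Their parts with $|z|>|s|^{-1/2}$ contribute less than any power of $1/|s|$.

On the remaining parts put $\theta=\ln(-2e^{\gamma_E}|s|z)$. Taking logarithms in (4) and using (2),

$$3-u=\Lambda-\theta-3\ln(-u/\Lambda)+O(1/u).$$

Here $|u|$ is comparable to $\Lambda$. It follows that $-u=\Lambda+O(1+|\theta|)$, and then that $3-u=\Lambda-\theta+O((1+|\theta|)/\Lambda)$. By (6),

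$$z\epsilon=\frac1\Lambda+\frac\theta{\Lambda^2}+O\Big(\frac{1+|\theta|^2}{\Lambda^3}\Big).$$

The error term integrates to $O(\Lambda^{-3})$.

Set $\zeta=z$ on $C_1$ and $\zeta=-z$ on $C_2$. Each contour becomes a Hankel contour about the negative $\zeta$-axis. On $C_j$ we have $\theta=\ln(2e^{\gamma_E}|s|\zeta)-ij\pi$, with the principal logarithm. The standard integrals

$$\frac1{2\pi i}\int e^{2s\zeta}\frac{d\zeta}\zeta=1,\qquad\frac1{2\pi i}\int e^{2s\zeta}\ln\zeta\,\frac{d\zeta}\zeta=-\gamma_E-\ln2s$$

give (7). ∎

### 3.4 The quantization condition: proof of Theorem 1

The fourth quadrant of $\omega$ corresponds to $0<\arg s\le\pi/2$.

*The sector $\pi/3\le\arg s\le\pi/2$.* Consider the line $x=te^{i\pi/4}$, $t\in\mathbb R$. It passes from $\mathcal D$ into $\mathcal H$ and stays away from the ends of the cuts. The outgoing solution decays along it as $t\to+\infty$, and the ingoing one as $t\to-\infty$.

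By Lemma 2, at $x=0$ they are proportional to $(1,O(1/s))$ and $(O(1/s),1)$. They are independent, so this sector contains no large QNMs.

*The sector $|\arg s|\le\pi/3$.* Write $Y^*(x;s)=\overline{Y(\bar x;\bar s)}$ and $\delta^*(s)=\overline{\delta(\bar s)}$. Then $Y_1^*=Y_1$ and $Y_2^*=Y_2$, so $Y_3^*=Y_1+\delta^*Y_2$.

The Frobenius solution $Y_2$ obeys $Y_2(x+iT)=e^{isT}Y_2(x)$. Both $Y_3(x+iT)$ and $Y_3^*(x)$ decay to the right in the strip $\tau-T<\operatorname{Im}x<-\tau$, so they are proportional. Taking determinants with $Y_2$ gives $Y_3(x+iT)=e^{-isT}Y_3^*(x)$. Hence

$$Y_1(x+iT)=e^{-isT}Y_1(x)-2iG\,Y_2(x),\qquad G=\frac{\delta e^{isT}-\delta^*e^{-isT}}{2i}.$$

For $s\notin\kappa\mathbb Z$, the ingoing solution is the eigenvector of this translation with eigenvalue $e^{-isT}$. That eigenvector is $\sin(sT)Y_1+GY_2$. It is proportional to $Y_0$ exactly when

$$\sin(sT)=\alpha(s)\,G(s).\tag{8}$$

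This condition is exact, and $G$ is real for real $s$.

By Lemma 3, $|\alpha G|\le C\Lambda^{-2}e^{T\operatorname{Im}s}$ for $\operatorname{Im}s\ge0$. Since $|\sin sT|\ge\sinh(T\operatorname{Im}s)$, there are no large roots with $\operatorname{Im}s\ge\kappa/2$.

Now consider the square of side $\kappa$ centred at $n\kappa$. On and near it, $\alpha$ and $G$ are $O(1/\Lambda_n)$, while $|\sin sT|\ge1$ on its boundary. By Rouché's theorem it contains exactly one root $n\kappa+h$, which is simple. Equation (8) gives $h=O(\Lambda_n^{-2})$.

Cauchy's estimate gives $\alpha',G'=O(1/\Lambda_n)$, and $|\alpha(n\kappa)|\sim2\pi/\Lambda_n$. So (8) becomes

$$(-1)^nTh=\alpha(n\kappa)\big(1+O(\Lambda_n^{-2})\big)\big(G(n\kappa)+O(h/\Lambda_n)\big).$$

Moving the last error term to the left-hand side,

$$h=\frac{(-1)^n}{T}\,G(n\kappa)\,\alpha(n\kappa)\big(1+O(\Lambda_n^{-2})\big).$$

At $s=n\kappa$ we have $sT=n\pi$ and $2s\tau=\pi\chi n$. Lemma 3 gives

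$$\alpha=-\frac{2\pi i}{\Lambda_n}\Big[e^{i(\pi\chi n-\pi/\Lambda_n)}+O(\Lambda_n^{-2})\Big],\qquad G=(-1)^n\frac{2\pi}{\Lambda_n}\Big[\cos\Big(\pi\chi n+\frac{2\pi}{\Lambda_n}\Big)+e_n\Big].$$

Here $e_n=O(\Lambda_n^{-2})$, and it is real because $G(n\kappa)$ is. Setting $\omega_n=-i(n\kappa+h)$ proves (3).

*The extremal BH.* For $c=e$ we have $u_\pm=1$ and $T=\infty$. Step 1 of Lemma 1 used only $c\ge e$. Near $u=1$, the variable $P=1/(u-1)$ obeys $P_x=1/(2a)+O(1/P)$.

So the orbits $O_y$, $y\ge0$, issue from $u=1$ and return to it when $y$ is large. Tending to $1$ persists under small changes of the initial point, by the argument used for $u=0$. Steps 2–4 therefore apply with $1$ in place of $u_\pm$, and $\mathcal D$ has just two cuts. Lemma 3 and the treatment of the first sector are unchanged.

The ingoing solution now decays along those rays of the lower half $x$-plane on which $e^{-sx}$ decays. For $0<\arg s\le\pi/3$ it is $Y_3^*$. The QNM condition is $\det(Y_0,Y_3^*)=1-\alpha\delta^*=0$. This has no large solutions, because $|\alpha\delta^*|\le C\Lambda^{-2}e^{-4\tau\operatorname{Im}s}$. ∎

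*Comparison with RN.* With $\beta=2\pi/\kappa$, condition (8) reads

$$e^{\beta\omega}=1+\sigma_1\sigma_2-\sigma_1\sigma_2^*\,e^{(\beta-8\pi M)\omega}.$$

For RN one has $\epsilon\simeq1/(3z)$ near the singularity, and Bessel functions give $\sigma_1=\sigma_2=i\sqrt3$. These values reproduce the formula of [7,8], namely $e^{\beta\omega}+2+3e^{(\beta-8\pi M)\omega}=0$. For the regular BH the reflection coefficients tend to zero instead.

### 3.5 Counting the modes: proof of Theorem 2

Define $d_n\in[-\tfrac12,\tfrac12)$ by $\chi n\equiv\tfrac12+d_n\pmod1$. Since $e_n$ is real, (3) gives

$$\operatorname{Re}\omega_n=-\frac{4\pi\kappa}{\Lambda_n^2}\Big[\sin\pi\Big(d_n+\frac2{\Lambda_n}\Big)+O(\Lambda_n^{-2})\Big]\Big[\sin\pi\Big(d_n-\frac1{\Lambda_n}\Big)+O(\Lambda_n^{-2})\Big].\tag{9}$$

Thus $\omega_n$ is a QNM when $d_n$ lies in the window

$$-2/\Lambda_n<d_n<1/\Lambda_n,$$

and it lies behind the cut when $d_n$ is outside the window. The only undecided cases are those within $O(\Lambda_n^{-2})$ of an endpoint.

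*Rational $\chi$.* If $m$ is odd, then $|d_n|\ge1/(2m)$ for all $n$. So no large $n$ lies in the window.

If $m$ is even, then $d_n=0$ exactly when $n\equiv m/2\pmod m$, and $|d_n|\ge1/m$ otherwise. Putting $d_n=0$ in (9) proves (b).

*Irrational $\chi$.* By [14, Theorem 440], $|d_n|<3/n$ for infinitely many $n$. All large such $n$ give QNMs. Weyl's equidistribution theorem gives $\mathcal N(R)=o(R)$, because the window shrinks.

Suppose that $\chi$ is not a Liouville number. Then the first $J$ points $\chi n$ modulo $1$ have discrepancy $O(J^{-\nu})$ for some $\nu>0$ [15, Ch. 2, Theorem 3.2].

Take $J=R/\kappa$. The indices $n\le J/\ln^2J$ contribute $o(J/\ln J)$. For the others, $\Lambda_n=(1+o(1))\ln J$. Their windows, including the undecided margins, are squeezed between two fixed intervals of length $(3+o(1))/\ln J$. Hence

$$\mathcal N(R)=(3+o(1))\frac{J}{\ln J}+O(J^{1-\nu}),$$

which proves (c).

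*Finiteness for $\mu=0$.* Divide the ingoing solution by $\Gamma(1-s/\kappa)$ to remove its poles. Its Wronskian with the outgoing solution is then holomorphic near every non-zero point of the closed fourth quadrant. So it remains only to exclude accumulation at $\omega=0$.

On the ray $z=te^{3\pi i/4}$, $t\ge2$, in $\mathcal H$,

$$V=\frac{l(l+1)}{z^2}+O(t^{-3}\ln t).$$

For $0\le\arg s\le\pi/2$, the variable $\zeta=-sz$ has $|\arg\zeta|\le\pi/4$. The decaying solution for the leading potential is

$$\psi_{\rm f}=z^{-l}\zeta^{l+1/2}K_{l+1/2}(\zeta).$$

It equals $z^{-l}e^{-\zeta}$ times a polynomial of degree $l$ in $\zeta$ with no zeros in $\operatorname{Re}\zeta\ge0$. So $|\psi_{\rm f}|$ is comparable to the non-increasing function $(t^{-1}+|s|)^l|e^{-\zeta}|$.

The Volterra equation for $\psi/\psi_{\rm f}$ has kernel $\psi_{\rm f}(z')^2\int_z^{z'}\psi_{\rm f}^{-2}$. This is $O(|z'|)$ uniformly in $s$, and is integrable against the remainder of $V$. By dominated convergence, as $s\to0$ the outgoing solution tends to a non-zero multiple of the static solution with $\Phi\sim r^{-l-1}$.

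The ingoing solution tends to the static solution that is regular at the horizon. If these two limits were proportional, integration by parts would give

$$\int_{r_+}^\infty\big(r^2f|\Phi'|^2+l(l+1)|\Phi|^2\big)dr=0.$$

Together with the decay of $\Phi$, this forces $\Phi=0$. So the Wronskian has no zeros near $\omega=0$, which completes the proof of (a). ∎

## 4 Conclusions

The low-lying scalar modes of this regular BH are close to those of RN [4], but its high overtones are qualitatively different. The essential singularity acts as a scatterer whose strength decays like $1/\ln|\omega|$. The roots are therefore pinned near $-in\kappa$. Only those with $4M\kappa n$ within about $1/\ln n$ of a half-integer remain on the physical sheet.

As a result, the number of modes in a multipole depends discontinuously on the charge. The usual expectation, also stated in [4], is that the boundary conditions yield infinitely many frequencies. At fixed $l$ this fails for the massless field on a dense set of charges.

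The theorems hold at fixed $q$, $l$ and $\mu$, and they are not uniform as $q\to0$ or $l\to\infty$. They do not refine the numerical values of the low-lying modes. The asymptotic regime requires $\Lambda\gg1$, so it concerns the structure of the spectrum rather than observable ringdown. No numerical computation was performed.
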